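\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{main}{Theorem}
\newtheorem{corm}[main]{Corollary}
\newtheorem*{blaschke}{Metric Blaschke Theorem}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\sph}{\mathbf{S}}
\newcommand{\rp}{\mathbf{RP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sect}{\mathbf{sec}}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\con}{\operatorname{conj}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Fix}{\operatorname{Fix}}

\begin{document}

\title[Spherical rank rigidity with the optimal bound]{Spherical Rank Rigidity with the Optimal Curvature Bound}
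\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C20, 53C22, 53C24}
\keywords{Spherical rank, Blaschke manifolds, closed geodesics}
\maketitle

\section*{Introduction}

Shankar, Spatzier and Wilking \cite{SSW} proved that a complete, simply
connected manifold with sectional curvature $\sect\le 1$, in which every
geodesic has a conjugate point at time $\pi$, is a compact rank one
symmetric space (CROSS). In this paper we replace the bound $1$ by the
optimal bound $4$, and we study what remains true with no bound at
all. We therefore remove the curvature from their definition. Manifolds
are smooth, connected and of dimension $n\ge2$, and geodesics have unit
speed unless they are viewed as points of a path space.

\begin{defn}
A complete Riemannian manifold $M$ has \emph{positive spherical rank at
$p$} if $\gamma(\pi)$ is conjugate to $\gamma(0)$ along every geodesic
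$\gamma$ with $\gamma(0)=p$. It has \emph{positive spherical rank} if this
holds for all $p\in M$.
\end{defn}

The conjugate point need not be the first one, and its multiplicity may
depend on $\gamma$. We write $\con M$ for the conjugate radius, and recall
that $M$ is a \emph{Blaschke manifold} if it is compact and
$\inj M=\diam M$. Our main result is the following.

\begin{main}\label{thm1}
Let $M$ be a complete, simply connected Riemannian manifold with positive
spherical rank. Suppose that $\sect\le4$, or merely that
$\con M\ge\pi/2$. Then $M$ is a Blaschke manifold of diameter $\pi$ or
$\pi/2$. Consequently, by the theorem of \cite{OpenAI} quoted below, $M$ is
isometric to a CROSS whose maximal curvature is $1$ or $4$.
\end{main}

The constants $4$ and $\pi/2$ are optimal in every dimension; see
Section~\ref{sec:ex}. The last sentence of the theorem uses the recent
solution of the Blaschke conjecture.

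\begin{blaschke}[{\cite[Theorem 1.1]{OpenAI}}]
Up to scale, every Blaschke manifold is isometric to a round sphere, a
standard real, complex or quaternionic projective space, or the Cayley
plane.
\end{blaschke}

This result is at present a preprint, and we use it only to pass from
``Blaschke'' to ``CROSS''. For spheres, and hence in all odd dimensions, that
step is the classical theorem of Berger, Kazdan, Weinstein and Yang
\cite{Besse,Yang}. For $\sect\le4$ and diameter $\pi/2$ it is due to
Rovenskii and Toponogov \cite{RT}; see also \cite[Section 2]{SSW}.

Theorem~\ref{thm1} rests on two results which involve no curvature
assumption. Let $\phi_t$ denote the geodesic flow on the unit tangent bundle
$T^1M$.

\begin{main}\label{thm2}
If $M$ has positive spherical rank at $p$, then every geodesic starting at
$p$ returns to $p$ at time $2\pi$. Moreover $M$ is compact, $\pi_1(M)$ is
finite, and the universal cover has the integral cohomology ring of a CROSS.
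If $M$ has positive spherical rank, then $\phi_{2\pi}=\id$.
\end{main}

Conversely, if all geodesics are closed, they have a common period $T$
\cite{Wadsley}, and each has a conjugate point at time $T$. So, up to scale,
the manifolds of positive spherical rank are exactly the manifolds all of
whose geodesics are closed.

\begin{main}\label{thm3}
Suppose that $M$ has positive spherical rank at $p$ and that there is no
geodesic loop at $p$ of length at most $\pi$. Then every geodesic starting at
$p$ has its cut point at time $\pi$. If in addition $M$ has positive spherical
rank at all points, then $M$ is a Blaschke manifold of diameter $\pi$.
\end{main}

Let us compare this with earlier work. Allamigeon \cite{Allamigeon} and
Warner \cite{Warner} studied first conjugate loci of constant multiplicity;
see \cite[Chapter 5]{Besse}. In \cite{SSW} the multiplicity may vary. There
the bound $\sect\le1$ ensures that the conjugate point is the first one, and
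the equality case of Rauch's theorem yields totally geodesic round spheres,
on which the reduction to the Blaschke conjecture is built. Neither fact is
available here. Schmidt \cite{Schmidt} obtained rigidity for $\sect\ge1$ and
first conjugate points at $\pi/2$. Schmidt, Shankar and Spatzier \cite{SSS}
discuss the conjecture that $M$ is locally symmetric if $\sect\ge1$ and every
geodesic carries a normal parallel field $Y$ with $\sect(Y,\gamma')=1$. They
prove that $\phi_{2\pi}=\id$ when every geodesic carries $n-2>0$ independent
such fields. Since $1$ is the minimum of the curvature, $\sin(t)Y(t)$ is a
Jacobi field. So Theorem~\ref{thm2} shows that one field suffices, and gives
the conjecture at the level of cohomology.

\begin{corm}
Let $M$ be complete with $\sect\ge1$, and suppose that along every geodesic
$\gamma$ there is a normal parallel field $Y$ with $\sect(Y,\gamma')=1$. Then
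all geodesics are closed with period $2\pi$, and the universal cover of $M$
has the integral cohomology ring of a CROSS.
\end{corm}

We do not settle the metric form of that conjecture. Nor do we know whether
every simply connected manifold of positive spherical rank with
$\phi_\pi\ne\id$ is a CROSS. We prove this when all geodesics are simple and of
equal length.

The paper has four sections. In Section~\ref{sec:closed} we derive
Theorem~\ref{thm2} from a symmetry property of Lagrangian cones.
Section~\ref{sec:loops} proves Theorem~\ref{thm3} by an argument of
Borsuk--Ulam type in the loop space, and Section~\ref{sec:conj} proves
Theorem~\ref{thm1}. The last section contains the examples.

\section{Positive Spherical Rank implies Closed Geodesics}\label{sec:closed}

Positive spherical rank says that the graph of $\phi_\pi$, viewed as a
Lagrangian cone in $T^*(M\times M)$, projects to $M\times M$ with a kernel of
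dimension at least two. Where that dimension is locally constant, the cone is
an open piece of a conormal bundle. Conormal bundles are invariant under
$\xi\mapsto-\xi$, and for our cone this invariance means
$\phi_\pi=\phi_{-\pi}$. The difficulty is that the dimension may jump, so that
only pieces of conormal bundles occur.

\subsection{Preliminaries}
Let $X$ be a manifold and $\rho\colon T^*X\to X$ the projection. A
\emph{Lagrangian cone} is a smooth embedded Lagrangian submanifold
$L\subset T^*X\setminus0$ which is closed in $T^*X\setminus0$ and invariant
under positive scalars. For $\xi\in L$ over $x\in X$ put
\[
K(\xi)=\ker d(\rho|_L)_\xi\subset T_x^*X,\qquad k(\xi)=\dim K(\xi).
\]
The function $k$ is upper semicontinuous. Let $B_j$ be the closure in $L$ of
$\{k<j\}$. Then $L_j=\{k=j\}\setminus B_j$ is open in $L$.

By the constant rank theorem, $\rho$ maps a neighborhood of any $\xi\in L_j$
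submersively onto a submanifold $Z$ of codimension $j$. The Liouville form
vanishes on $L$, so the covectors in this neighborhood annihilate $TZ$.
Comparing dimensions, we obtain:
\begin{equation}\label{eq:conormal}
\text{near $\xi\in L_j$, the cone $L$ is an open subset of a conormal bundle $\nu^*Z$.}
\end{equation}
In particular $K(\xi)=\nu_x^*Z$. Near $\xi$ the set $L\cap T_x^*X$ coincides
with $K(\xi)$, and $K$ is constant on it.

The next lemma is the Lagrangian form of a classical fact about developable
hypersurfaces and gradient maps, due to Chern and Lashof \cite{CL} and to
Hartman and Nirenberg \cite{HN}.

\begin{lem}\label{lem:segment}
Let $\xi\in L_j$, $\eta\in K(\xi)$ and $\xi_t=\xi+t\eta$. Suppose that
$\xi_t\ne0$ for $t\in[0,1]$ and $\xi_t\notin B_j$ for $t\in[0,1)$. Then
$\xi_t\in L$ and $K(\xi_t)=K(\xi)$ for all $t\in[0,1]$.
\end{lem}

\begin{proof}
Put $V=K(\xi)$. Choose coordinates $(x',x'')$ centered at $\rho(\xi)$, with
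$x'\in\R^j$, such that the differentials $dx'$ span $V$. Let $(\xi',\xi'')$ be
the dual coordinates. Suppose that $\xi_t\in L_j$ and $K(\xi_t)=V$ for all
$t\in[0,s)$, where $0<s\le 1$. By \eqref{eq:conormal} this is true for small $s$.

Near each such $\xi_t$, the cone is conormal to a graph $x'=h(x'')$ with
$h(0)=0$ and $dh(0)=0$. So it is given by $x'=h(x'')$ and
$\xi''=-\xi'\cdot dh(x'')$, and its tangent space at $\xi_t$ is given by
\begin{equation}\label{eq:tangent}
\delta x'=0,\qquad \delta\xi''=A_t\,\delta x'',
\end{equation}
where $A_t=-\xi_t'\cdot d^2h(0)$. The matrix $A_t$ depends only on $L$ and the
coordinates. The formula shows that it is locally an affine function of $t$.
Hence it is affine on $[0,s)$ and has a limit $A_s$.

As $L$ is closed, $\xi_s\in L$. By continuity $T_{\xi_s}L$ is given by
\eqref{eq:tangent} with $t=s$, and so $K(\xi_s)=V$. If $s<1$, then
$\xi_s\in L_j$, and \eqref{eq:conormal} allows us to increase $s$.
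\end{proof}

\subsection{Degenerate Lagrangian cones are symmetric}

\begin{prop}\label{prop:sym}
Let $L$ be a Lagrangian cone with $k\ge2$ everywhere.
\begin{enumerate}
\item[(\textit{i})] If $k$ attains its minimum at $\xi$ and $V=K(\xi)$, then
$V\setminus0\subset L$, and $K=V$ on $V\setminus 0$.
\item[(\textit{ii})] $L=-L$.
\end{enumerate}
\end{prop}

\begin{proof}
For $j=\min k$ the set $B_j$ is empty. Any point of $V\setminus0$ can be
reached from $\xi$ by at most two segments in $V\setminus 0$. So (\textit{i})
follows from Lemma~\ref{lem:segment}.

For (\textit{ii}) put $L^-=-L$, and mark the objects belonging to this cone with
a minus sign. We prove by induction on $j$ that $\{k<j\}\subset L^-$. For $j=2$
the set is empty. Assume the inclusion for some $j\ge2$. Since $\{k<j\}$ is open
in $L$ and contained in $L^-$, the two cones have the same tangent spaces along
it. It follows that this set is invariant under $-1$ and equals $\{k^-<j\}$.
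Hence $B:=B_j=B_j^-$, and by continuity $TL=TL^-$ along $B$. It remains to show
that the open set $U=L_j\setminus L^-$ is empty. Suppose that $\xi\in U$.

\smallskip
\emph{Step 1: a segment which runs from $U$ to $B$ and meets $B$ transversally.}
If no segment in $K(\xi)\setminus0$ starting at $\xi$ meets $B$, then $L$ contains
$K(\xi)\setminus\R_{\le0}\,\xi$ by Lemma~\ref{lem:segment}. As $j\ge2$, the
covector $-\xi$ lies in the closure of this set, contrary to $\xi\notin L^-$. So
some segment in $K(\xi)\setminus0$ joins $\xi$ to a point of $B$.

Take $Z$ as in \eqref{eq:conormal} and trivialize $\nu^*Z$ near $\rho(\xi)$. This
gives coordinates $(y,t)$ on a neighborhood of the segment in $\nu^*Z\setminus0$
in which the segment is $\{0\}\times[0,1]$, and all $t$-lines are affinely
parameterized straight lines in the fibers. Choose $r>0$ so small that the
cylinder $Q=\{|y|\le r,\ 0\le t\le1\}$ lies in this chart, and its base $\{t=0\}$
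lies in the part of $U$ described by \eqref{eq:conormal}.

Let $c$ be the minimum of $t+2|y|^2/r^2$ on $B\cap Q$, attained at
$\zeta=(y_0,t_0)$. Then $c\le1$, $|y_0|<r$ and $t_0>0$. The set
\[
Q_0=\{(y,t)\in Q: t+2|y|^2/r^2<c\}
\]
misses $B$ and is a union of $t$-segments starting on the base. By
Lemma~\ref{lem:segment} it lies in $L_j$. Put $\xi_0=(y_0,0)\in U$ and
$\eta=\zeta-\xi_0$. The same lemma gives $K(\zeta)=K(\xi_0)=:V$.

Near $\zeta$, the closure of $Q_0$ is a domain in $L$ with smooth boundary, and
$-\eta$ points strictly into it. Since $B\subset L\setminus Q_0$, there is an
$\eps>0$ such that, in any fixed Riemannian metric on $T^*X$,
\begin{equation}\label{eq:dist}
\operatorname{dist}(\zeta-s\eta,B)\ge\eps s\qquad\text{for small }s>0.
\end{equation}

\smallskip
\emph{Step 2: the segment lies in $L^-$.}
Choose coordinates adapted to $V$ as in Lemma~\ref{lem:segment}. The space
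$T_\zeta L^-=T_\zeta L$ has the form \eqref{eq:tangent}, so $(\xi',x'')$ are local
coordinates on $L^-$ near $\zeta$. Let $\sigma(s)$ be the curve in $L^-$ with
$x''=0$ and $\xi'=\zeta'-s\eta'$. Its initial velocity is $-\eta$. By
\eqref{eq:dist}, $\sigma(s)\notin B$ for small $s>0$. Since $k^-\le j$ near
$\zeta$, we get $\sigma(s)\in L_j^-$.

At these points $K^-$ is contained in the kernel of $dx''|_{L^-}$. Both spaces
have dimension $j$, so they agree. Therefore $\sigma$ stays in the fiber of $T^*X$
through $\zeta$. By \eqref{eq:conormal}, the space $K^-(\sigma(s))$ contains
$\sigma(s)$ and is independent of $s$. Letting $s\to0$, we see that it is contained
in $K^-(\zeta)=V$, and hence equals $V$. Thus $\sigma(s)\in V$, which forces
$\sigma(s)=\zeta-s\eta$.

The segment from $\sigma(s)$ to $\xi_0$ lies in $V\setminus0$ and misses $B$.
Lemma~\ref{lem:segment}, applied to $L^-$, gives $\xi_0\in L^-$. This contradicts
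$\xi_0\in U$.
\end{proof}

\subsection{All geodesics return at time $2\pi$}
For $v\in T^1M$ let $\gamma_v$ be the geodesic with initial velocity $v$. Let
$m(v)$ be the multiplicity of $\pi$ as a conjugate time along $\gamma_v$, and let
$a(v)$ be the number of conjugate times in $(0,\pi)$, counted with multiplicity.
We need the following form of the Bott--Samelson theorem.

\begin{thm}[Frauenfelder, Labrousse, Schlenk \cite{FLS}]\label{thm:FLS}
Let $M$ be a closed Riemannian manifold of dimension at least two. Suppose that
$\phi_T(T_p^1M)=T_p^1M$ for some $p\in M$ and $T>0$. Then $\pi_1(M)$ is finite,
and the universal cover has the integral cohomology ring of a CROSS.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Identify $TM$ with $T^*M$, and put $\Phi(sv)=s\,\phi_\pi(v)$ for $s>0$ and
$v\in T^1M$. This is the time $\pi$ map of the Hamiltonian $|\xi|$, so it is a
homogeneous symplectomorphism of $T^*M\setminus0$. Hence
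\[
L(p)=\Phi(T_p^*M\setminus0)\subset T^*M,\qquad
L=\{(\xi,-\Phi(\xi))\}\subset T^*(M\times M)
\]
are Lagrangian cones. In both cases, the kernel at the point given by $sv$
corresponds to the radial direction together with the Jacobi fields along
$\gamma_v$ which vanish at $0$ and $\pi$. So $k=1+m(v)$.

If $M$ has positive spherical rank at $p$, then $L(p)=-L(p)$ by
Proposition~\ref{prop:sym}. Thus there is a fixed point free involution $\iota$ of
$T_p^1M$ with $\phi_\pi(\iota v)=-\phi_\pi(v)$, that is,
\begin{equation}\label{eq:iota}
\gamma_{\iota v}(t)=\gamma_v(2\pi-t).
\end{equation}
In particular $\gamma_v(2\pi)=p$. So $M$ is compact, and Theorem~\ref{thm:FLS}
applies.

If $M$ has positive spherical rank, then $L=-L$. This says that
$\phi_\pi(-v)=-\phi_\pi(v)$. Since $\phi_\pi(-v)=-\phi_{-\pi}(v)$ always holds, we
conclude that $\phi_{2\pi}=\id$.
\end{proof}

\section{No Short Loops implies Blaschke}\label{sec:loops}

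In this section $M$ has positive spherical rank at $p$. The main task is to show
that, in the absence of short loops, there are no conjugate points before $\pi$.
If there were, a certain family of paths starting at $p$ would be null homotopic
for dimension reasons. We will detect this family by a mod $2$ count of the pairs
of its members which join up to a smooth geodesic loop. The count is modelled on
the symmetric squaring construction of Schick, Simon, Spie\.z and Toru\'nczyk
\cite{SSST}. From now on homology and cohomology have coefficients in $\Z_2$.

\subsection{Path spaces}\label{sub:paths}
Let $P_x$ be the Hilbert manifold of $H^1$ paths $[0,\pi]\to M$ from $p$ to $x$,
and let $\Omega$ be that of $H^1$ loops $[0,2\pi]\to M$ at $p$. On both spaces we
use the energy $E(c)=\int|c'|^2$, and we denote sublevel sets by superscripts.
Standard Morse--Bott theory for $E$ will be used freely; see \cite{Klingenberg}.

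For $c_1,c_2\in P_x$ let $c_1*c_2\in\Omega$ be $c_1$ followed by the reverse of
$c_2$. Then
\[
E(c_1*c_2)=E(c_1)+E(c_2).
\]
We identify $v\in T_p^1M$ with the path $\gamma_v|_{[0,\pi]}$, which has energy
$\pi$. If $v,w$ have the same endpoint, then $v*w$ is a geodesic exactly when
$w=\iota v$.

By Theorem~\ref{thm2}, the critical set of $E$ in $\Omega$ at level $2\pi$ is the
sphere
\[
C=\{\gamma_v|_{[0,2\pi]}:v\in T_p^1M\}.
\]
It is nondegenerate, since the nullity is at most $n-1$. Let $\lambda$ be its
index. A normal Jacobi field along $\gamma_v$ vanishes at $0$ if and only if it
vanishes at $2\pi$. So the Morse index theorem and \eqref{eq:iota} give
\begin{equation}\label{eq:lambda}
\lambda=a(v)+m(v)+a(\iota v)\qquad\text{for all }v\in T_p^1M.
\end{equation}
Geodesic loops longer than $2\pi$ have index at least $\lambda+n-1$. Those longer
than $3\pi$ have index at least $\lambda+n$.

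The negative gradient flow pushes $\Omega^{\le2\pi}\setminus C$ into
$\Omega^{<2\pi}$. Together with the Thom isomorphism this gives
\[
H_i(\Omega^{\le2\pi},\Omega^{<2\pi})\cong
H_i(\Omega^{\le2\pi},\Omega^{\le2\pi}\setminus C)\cong H_{i-\lambda}(C).
\]

\begin{lem}\label{lem:local}
Let $O$ be a manifold of dimension $\lambda$, and let $F\colon O\to\Omega$ be
smooth with $E\circ F\le2\pi$ and $F(o)\in C$. Suppose that $dF_o(Y)$ is not a
Jacobi field for any $Y\ne0$. Then a small disc around $o$ meets $F^{-1}(C)$ only
in $o$, and it represents the generator of
$H_\lambda(\Omega^{\le2\pi},\Omega^{\le2\pi}\setminus C)$.
\end{lem}

\begin{proof}
The Morse--Bott lemma identifies a neighborhood of $C$ with a neighborhood of the
zero section in a bundle $\nu^-\oplus\nu^+$, where $\nu^-$ has rank $\lambda$ and
$E=2\pi-|y_-|^2+|y_+|^2$. On the image of $F$ we have $|y_+|\le|y_-|$. So if
$dF_o(Y)$ has no $\nu^-$ component, it has no $\nu^+$ component either. It is then
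tangent to $C$, hence a Jacobi field, and so $Y=0$. Therefore the projection of $F$
to $\nu^-$ is transverse to the zero section at $o$, and the Thom class of $\nu^-$
takes the value $1$ on the disc.
\end{proof}

Let $S\subset P_x$ be a compact, connected, nondegenerate critical manifold of
energy $\pi$ and index $a$. We write $D(S)\subset P_x$ for a small embedded
negative disc bundle over $S$. Its fibers are closed $a$-discs tangent to the
negative eigenspaces of the Hessian, and $E<\pi$ on $D(S)\setminus S$. Along $S$, a
Jacobi field which is tangent to $D(S)$ is tangent to $S$.

\subsection{The conjugate point at $\pi$ is the first one}
For the rest of the section we assume that there is no geodesic loop at $p$ of
length at most $\pi$. By \eqref{eq:iota} there is then none of length less than
$2\pi$. Hence all geodesic loops at $p$ have length in $2\pi\Z$. Put
\[
\mathcal F=\{\gamma_v(\pi):v\in T_p^1M\}.
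\]
This compact set does not contain $p$. The map $v\mapsto\gamma_v(\pi)$ has rank at
most $n-2$ everywhere, so $\mathcal F$ has $(n-1)$-dimensional Hausdorff measure
zero by the area formula. Consequently $M\setminus\mathcal F$ is open, dense and
connected.

\begin{lem}\label{lem:contr}
For $x\notin\mathcal F$ the space $P_x^{<\pi}$ is contractible.
\end{lem}

\begin{proof}
For $x=p$ the only critical point of energy at most $\pi$ is the constant loop, so
the claim holds. It suffices to show that the homotopy type is locally constant on
$M\setminus\mathcal F$.

Fix any $x\in M$. For $y$ near $x$ choose diffeomorphisms $\psi_t^y$ of $M$,
$t\in[0,\pi]$, depending smoothly on $(t,y)$, with $\psi_0^y=\psi_t^x=\id$ and
$\psi_\pi^y(x)=y$. Then $\Psi_y(c)(t)=\psi_t^y(c(t))$ defines a homeomorphism
\begin{equation}\label{eq:Psi}
\Psi_y\colon P_x\to P_y.
\end{equation}
As $y\to x$, the change of energy under $\Psi_y$ and $\Psi_y^{-1}$ tends to zero
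uniformly on each sublevel set.

If $x\notin\mathcal F$, there is a $\delta>0$ such that, for all $y$ near $x$, the
energy on $P_y$ has no critical value in $[\pi-3\delta,\pi+3\delta]$. For $y$ close
enough to $x$, the maps $\Psi_y$, $\Psi_y^{-1}$, $\Psi_y$ give a sequence
\[
P_x^{<\pi-2\delta}\to P_y^{<\pi-\delta}\to P_x^{<\pi}\to P_y^{<\pi+\delta}.
\]
The composite of any two consecutive maps is an inclusion and a homotopy
equivalence. So the middle map is a homotopy equivalence, and
$P_x^{<\pi}\simeq P_y^{<\pi-\delta}\simeq P_y^{<\pi}$.
\end{proof}

\begin{prop}\label{prop:first}
We have $a(v)=0$ for all $v\in T_p^1M$.
\end{prop}

\begin{proof}
Let $m\ge1$ be the minimum of $m(v)$ on $T_p^1M$. We apply
Proposition~\ref{prop:sym}(\textit{i}) to $L(p)$. It yields a point $q$ and an
$m$-sphere $S\subset T_p^1M$ which $\phi_\pi$ maps onto a great sphere in
$T_q^1M$, such that $m(v)=m$ on $S$. The involution $\iota$ acts on $S$ as the
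antipodal map. Moreover $S$ is a nondegenerate critical manifold in $P_q$, so
$a(v)$ has a constant value $a$ on $S$. By \eqref{eq:lambda},
\[
\lambda=2a+m.
\]
If $a=0$, then $\lambda=m$, and \eqref{eq:lambda} proves the proposition. We assume
that $a\ge1$ and derive a contradiction.

\smallskip
\emph{Step 1: an equivariant class.}
The group $G=\Z_2$ acts isometrically on $\Omega$ by reversing loops. Let $W$ be
the set of loops which the negative gradient flow eventually carries into
$\Omega^{<2\pi}$. It is open and $G$-invariant, contains
$\Omega^{\le2\pi}\setminus C$, and misses $C$.

The set $W$ also contains the fixed point set of $G$. Indeed, this set is closed
and invariant under the flow, and its only critical point is the constant loop. So
the Palais--Smale condition forces the energy to tend to $0$ along each of its flow
lines.

The space $\Omega^{<2\pi}$ is contractible, and hence $W$ is weakly contractible.
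The next critical manifold is $C$, and all later ones have index at least
$\lambda+2$. Therefore $\Omega$ is $(\lambda-1)$-connected, $H^i(\Omega,W)=0$ for
$i<\lambda$, and restriction gives
\[
H^\lambda(\Omega,W)\cong H^\lambda(\Omega^{\le2\pi},\Omega^{\le2\pi}\setminus C)\cong\Z_2.
\]
By the spectral sequence of the Borel construction, the generator lifts to a unique
class $\tau\in H_G^\lambda(\Omega,W)$.

\smallskip
\emph{Step 2: a homotopy invariant.}
Let $N$ be a closed manifold of dimension $a+m$, and let $\Delta\subset N\times N$
be the diagonal. Let $G$ exchange the factors, and put
$N^*=(N\times N\setminus\Delta)/G$. This manifold has dimension $\lambda+m$. Let
$u\in H^1(N^*)$ be the class of its double cover.

A continuous map $g\colon N\to P_x$ gives an equivariant map
\[
F_g\colon N\times N\to\Omega,\qquad F_g(z,z')=g(z)*g(z').
\]
The diagonal is mapped into the fixed point set, hence into $W$. So
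$\Gamma_g=F_g^{-1}(\Omega\setminus W)$ is a compact subset of
$N\times N\setminus\Delta$, and $F_g^*\tau$ defines a compactly supported class in
$H_c^\lambda(N^*)$. Put
\[
w(g)=\langle u^m\smile F_g^*\tau,[N^*]\rangle\in\Z_2.
\]
During a homotopy of $g$ the sets $\Gamma_g$ stay in a compact subset of
$N\times N\setminus\Delta$. So $w$ is a homotopy invariant. It vanishes on constant
maps. Now $P_x\simeq\Omega$ is $(\lambda-1)$-connected, and
$\dim N=\lambda-a<\lambda$. Hence every $g$ is null homotopic, and $w(g)=0$.

\smallskip
\emph{Step 3: a map with $w(g)=1$.}
Let $D=D(S)\subset P_q$, and choose $\delta>0$ with $E\le\pi-3\delta$ on
$\partial D$. Choose a short path $x_s$, $s\in[0,1]$, from $q$ to a point
$x\notin\mathcal F$. The maps \eqref{eq:Psi}, based at $q$, give a continuous family
$g_s\colon D\to P_{x_s}$ starting at the inclusion. If the path is short enough,
then
\[
E\circ g_s<\pi+\delta\ \text{ on }D,\qquad
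E\circ g_s<\pi-2\delta\ \text{ on }\partial D.
\]
Let $N=D\cup D'$ be the double of $D$. By Lemma~\ref{lem:contr}, $g_1$ extends to a
map $g\colon N\to P_x$ with $g(D')\subset P_x^{<\pi}$.

We have $E\circ F_g<2\pi$ on $\partial D\times N$, on $N\times\partial D$ and on
$D'\times D'$. So $\Gamma_g$ lies in the interiors of $D\times D$, $D\times D'$ and
$D'\times D$. The last two open sets are disjoint and are exchanged by $G$. Thus $u$
vanishes on their image in $N^*$. Since $m\ge1$, they contribute nothing to $w(g)$.

On $D\times D$ we may use the homotopy $F_{g_s}$. The preimage of
$\Omega\setminus W$ stays away from the boundary and from the diagonal. So the
remaining contribution can be computed with $F=F_{g_0}$. Here $E\circ F\le2\pi$,
with equality only on $S\times S$. Therefore
\[
F^{-1}(\Omega\setminus W)=F^{-1}(C)=A:=\{(v,\iota v):v\in S\}.
\]
This submanifold has codimension $\lambda$ in $D\times D$.

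Suppose that $dF(Y_1,Y_2)$ is a Jacobi field at a point of $A$. Then $Y_1$ is a
Jacobi field, so it is tangent to $S$. After subtracting a vector tangent to $A$ we
may assume that $Y_1=0$. The Jacobi field then vanishes on $[0,\pi]$, so $Y_2=0$ as
well. Hence Lemma~\ref{lem:local} applies to a disc normal to $A$. It shows that
$F^*\tau$ is the Thom class of the connected submanifold $A/G\cong\rp^m$. We
conclude that
\[
w(g)=\langle u^m,[\rp^m]\rangle=1,
\]
which contradicts Step 2.
\end{proof}

\subsection{$M$ is a Blaschke manifold}

\begin{proof}[Proof of Theorem~\ref{thm3}]
By Proposition~\ref{prop:first}, $\exp_p$ is a local diffeomorphism on the open
ball of radius $\pi$. It maps the boundary of the ball to $\mathcal F$, so its
restriction to the ball is proper over $M\setminus\mathcal F$. Thus the number of
preimages is constant on this connected set. It equals one, because this is so at
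$p$.

If two points of the ball had the same image, then an open subset of $M$ would be
covered twice. This is impossible, as $M\setminus\mathcal F$ is dense. So $\exp_p$
is injective on the ball, and every geodesic from $p$ minimizes up to time $\pi$.
It minimizes no further, since $\pi$ is a conjugate time.

Now let $M$ have positive spherical rank everywhere. The points at which there is
no geodesic loop of length at most $\pi$ form a nonempty open set. By the first
part, this is also the set on which the injectivity radius is at least $\pi$. That
set is closed, because the injectivity radius is continuous. So it is all of $M$,
and $\inj M=\diam M=\pi$.
\end{proof}

\section{Conjugate Radius at least $\pi/2$}\label{sec:conj}

We now prove Theorem~\ref{thm1}. By Rauch's theorem $\sect\le4$ implies
$\con M\ge\pi/2$, so we assume only the latter. By Theorem~\ref{thm2}, $M$ is
compact and $\phi_{2\pi}=\id$. We first bound the injectivity radius, following the
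idea of \cite[Section 1.4]{SSW}. We then treat the borderline case, in which there
is a geodesic loop of length $\pi$ at every point.

\subsection{The injectivity radius}

\begin{thm}[Wilking \cite{Wilking}]
In an oriented Riemannian $n$-manifold all of whose geodesics are closed, the index
of every closed geodesic in the free loop space is congruent to $n-1$ modulo $2$.
\end{thm}

\begin{lem}\label{lem:inj}
We have $\inj M=\con M$.
\end{lem}

\begin{proof}
Otherwise Klingenberg's estimate \cite[Chapter 5]{CE} gives a closed geodesic of
length less than $2\con M$. By the long homotopy lemma (\cite{AM},
\cite[Lemma 1.1]{SSW}), it cannot be contracted through closed curves of length less
than $2\con M$. So a sublevel set of the energy on the free loop space has a
component without constant curves. The minimum on this component is a closed
geodesic of index $0$. For even $n$ this contradicts Wilking's theorem.

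For odd $n$ all indices are even. The closed geodesics of length $\ell$ form the
fixed point set of $\phi_\ell$, which has finite order when this set is nonempty. So
the energy is a Morse--Bott function. As no critical manifold has index $1$, distinct
components of a sublevel set never merge. Hence the free loop space is disconnected.
This is impossible, since $M$ is simply connected.
\end{proof}

Thus every geodesic loop has length at least $\pi$. A loop $\gamma$ of length exactly
$\pi$ is a closed geodesic. Indeed, segments of length $\pi/2$ minimize, so
$\gamma(\pi/4)$ and $\gamma(3\pi/4)$ have distance $\pi/2$. The arc between them
through $\gamma(0)$ has length $\pi/2$ as well, and therefore has no corner.

\subsection{The borderline case}

\begin{prop}\label{prop:border}
If there is a geodesic loop of length $\pi$ at every point of $M$, then
$\phi_\pi=\id$.
\end{prop}

\begin{proof}
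The fixed point set $\Fix$ of the involution $\phi_\pi$ is a disjoint union of closed
submanifolds of $T^1M$. By assumption it projects onto $M$. Let $p$ be a regular value
of this projection, and put $\Sigma=\Fix\cap\,T_p^1M$. We use the notation of
Section~\ref{sub:paths}. Note that now $\iota v=-v$.

\smallskip
\emph{Step 1: $\Sigma$ is nondegenerate.}
The set $\Sigma$ is the critical set in $P_p$ at level $\pi$. Let $v\in\Sigma$, and
let $J$ be a Jacobi field along $\gamma_v$ with $J(0)=J(\pi)=0$. It is
$2\pi$-periodic. So $J_-(t)=J(t)-J(t+\pi)$ is a Jacobi field which vanishes at $0$
and changes sign under $t\mapsto t+\pi$.

For every $\pi$-periodic Jacobi field $I$, the constant
$\langle I,J_-'\rangle-\langle I',J_-\rangle$ changes sign too, and thus vanishes. As
$p$ is a regular value, the vectors $I(0)$ fill $T_pM$. Hence $J_-'(0)=0$ and $J_-=0$.
So $J$ is $\pi$-periodic, which means that it is tangent to $\Sigma$.

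Each component $S$ of $\Sigma$ is therefore a nondegenerate critical manifold, of some
index $a(S)$ and of dimension $m(S)\ge1$. Reversal of loops shows that $a(-S)=a(S)$.
So \eqref{eq:lambda} reads $\lambda=2a(S)+m(S)$.

By \eqref{eq:iota}, every nonconstant geodesic loop at $p$ shorter than $2\pi$ has
length $\pi$. Hence $P_p^{<\pi}$ is contractible, $\Omega^{<2\pi}\simeq P_p^{\le\pi}$,
and
\begin{equation}\label{eq:level}
\widetilde H_i(\Omega^{<2\pi})\cong\bigoplus_S H_{i-a(S)}(S).
\end{equation}
Fix a component $S$ of least index, and write $a=a(S)$ and $m=m(S)$.

\smallskip
\emph{Step 2: the classes in \eqref{eq:level} of degree less than $\lambda$ survive.}
Pick $v\in S$, and let $D_{-v}$ be the fiber of $D(-S)$ over $-v$. Then $D(S)$ and
$D_{-v}$ define classes $\beta$ and $\alpha$ in $H_*(P_p^{\le\pi},P_p^{<\pi})$, of
degrees $a+m$ and $a$. Since $P_p^{<\pi}$ is contractible, both come from
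$H_*(P_p^{\le\pi})$. So their product
\[
\beta*\alpha\in H_\lambda(\Omega^{\le2\pi},\Omega^{<2\pi})
\]
comes from $H_\lambda(\Omega^{\le2\pi})$.

This product is represented by the map $*\colon D(S)\times D_{-v}\to\Omega^{\le2\pi}$,
which meets $C$ only at $(v,-v)$. Suppose that its differential there sends
$(Y_1,Y_2)$ to a Jacobi field. Then $Y_2$ is a Jacobi field in the negative eigenspace,
so $Y_2=0$, and then $Y_1=0$. By Lemma~\ref{lem:local}, $\beta*\alpha$ is the generator.

It follows that the connecting map
$H_\lambda(\Omega^{\le2\pi},\Omega^{<2\pi})\to H_{\lambda-1}(\Omega^{<2\pi})$ vanishes.
All later critical points have index greater than $\lambda$. Therefore
\[
H_i(\Omega^{<2\pi})\cong H_i(\Omega)\qquad\text{for }i<\lambda.
\]
As $\Omega$ is connected, \eqref{eq:level} gives $a\ge1$. Then $a+m=\lambda-a<\lambda$.
So $a$ is the least positive degree in which $\Omega$ has homology, and
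$H_{a+m}(\Omega)\ne0$.

\smallskip
\emph{Step 3: $m=n-1$.}
By Theorem~\ref{thm2}, $H^*(M)$ is a truncated polynomial ring on one generator, say of
degree $d$. The Serre spectral sequence of the path fibration shows that, in degrees
$0<i<n+d-2$, the group $H_i(\Omega)$ is nonzero only for $i=d-1$. Hence $a=d-1$ and
$a+m\ge n+d-2$, so $m=n-1$.

Since $p$ is a regular value, the component of $\Fix$ containing $S$ has dimension
$2n-1$. It is thus open and closed in $T^1M$, and $\phi_\pi=\id$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
If at some point there is no geodesic loop of length at most $\pi$, then $M$ is a
Blaschke manifold of diameter $\pi$ by Theorem~\ref{thm3}. Otherwise
Lemma~\ref{lem:inj} and Proposition~\ref{prop:border} give $\phi_\pi=\id$. In that case
$\diam M\le\pi/2\le\inj M$, so $M$ is a Blaschke manifold of diameter $\pi/2$.

The Metric Blaschke Theorem now identifies $M$ as a CROSS. A simply connected CROSS of
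diameter $\pi$ has maximal curvature $1$, and one of diameter $\pi/2$ has maximal
curvature $4$.
\end{proof}

\section{Some Examples}\label{sec:ex}

\subsection{The Zoll spheres}
Let $h\colon[-1,1]\to(-1,1)$ be a smooth odd function with $h(1)=0$. Then
\[
g_h=\tfrac14\Bigl(\bigl(1+h(\cos r)\bigr)^2dr^2+\sin^2(r)\,g_{\sph^{n-1}}\Bigr),
\qquad r\in[0,\pi],
\]
is a smooth metric on $\sph^n$ all of whose geodesics are closed of length $\pi$; see
\cite[Chapter 4]{Besse}. Every normal Jacobi field is $\pi$-periodic, so $g_h$ has
positive spherical rank. For $h\ne0$ the metric is not round, and hence not Blaschke.

Replacing $h$ by a small multiple, we obtain such metrics with $\sect\le4+\eps$ and
$\con\ge\pi/2-\eps$, for any $\eps>0$. So neither constant in Theorem~\ref{thm1} can be
improved, in any dimension $n\ge2$.

\subsection{One base point}
Let $dr^2+f(r)^2g_{\sph^{n-1}}$, $r\in[0,\pi]$, be any smooth rotationally symmetric
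metric on $\sph^n$. It satisfies the hypotheses of the first part of
Theorem~\ref{thm3} at either pole. So those hypotheses do not determine the metric.

\subsection{Beyond the bound}
Table~\ref{tab} collects the results for simply connected manifolds.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|}\hline
\multicolumn{2}{|c|}{\textbf{Simply connected manifolds of positive spherical rank}}\\ \hline
\textbf{Assumption}&\textbf{Conclusion}\\ \hline\hline
$\sect\le1$& CROSS \cite{SSW}\\ \hline
$\sect\le4$, or $\con M\ge\pi/2$& Blaschke, hence CROSS by \cite{OpenAI}\\ \hline
no loop of length $\le\pi$ at one point& Blaschke, hence CROSS by \cite{OpenAI}\\ \hline
$\sect\le4+\eps$& non-symmetric examples\\ \hline
none& $\phi_{2\pi}=\id$, cohomology ring of a CROSS\\ \hline
\end{tabular}
\smallskip
\caption{Rigidity under various assumptions.}\label{tab}
\end{table}

The Zoll spheres above have positive spherical rank for the trivial reason that
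$\phi_\pi=\id$. This may be the only source of non-symmetric examples.

\begin{question}
Is every simply connected manifold with positive spherical rank and $\phi_\pi\ne\id$ a
Blaschke manifold?
\end{question}

We can answer this under one further assumption. Berger's conjecture on the equality of
prime periods (see \cite{RW}) predicts that the assumption on lengths is automatic.

\begin{prop}
Let $M$ have positive spherical rank, and suppose that all its geodesics are simple
closed curves of the same length $\ell$. Then $\phi_\pi=\id$, or $M$ is a Blaschke
manifold.
\end{prop}

\begin{proof}
By Theorem~\ref{thm2}, $2\pi=j\ell$ for an integer $j$. If $j$ is even, then
$\phi_\pi=\id$. If $j$ is odd, then $\phi_\pi=\phi_{\ell/2}$, so every geodesic has a
conjugate point at time $\ell/2$. There is no geodesic loop shorter than $\ell$. After
rescaling so that $\ell=2\pi$, Theorem~\ref{thm3} applies.
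\end{proof}

\end{document}
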